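\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\def\La{\Lambda}
\def\la{\lambda}
\def\et#1{\tilde{e}_{#1}}
\def\ft#1{\tilde{f}_{#1}}
\def\vep{\varepsilon}
\def\ch{\mathop{\rm ch}\nolimits}
\def\slh#1{\widehat{sl}(#1)}
\def\Y{{\bf Y}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\bi{{\bf i}}
\def\bc{{\bf c}}
\def\Proof{\noindent{\sl Proof.}\quad}
\def\qed{~\rule{1mm}{2.5mm}\par\medskip}

\begin{document}
\title{Demazure modules, Young diagrams and Lusztig data:\\
the general affine case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $\slh{n}$, we characterize the crystal of the Demazure module $E_w(\La)$
by extended Young diagrams or paths, for all $n$, $\La$ and $w$. The condition
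is a bound on the lengths of increasing chains of rows. For an arbitrary affine
Lie algebra, twisted or not, we characterize all Demazure crystals by Lusztig
data. This gives a positive expression for the character in the limit of large
$\La$, and a `bosonic' expression for every $\La$.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

This paper gives explicit rules that decide whether an element of the crystal
$B(\La)$ of an affine Lie algebra lies in the Demazure crystal $B_w(\La)$.
Neither the dominant weight $\La$ nor the Weyl group element $w$ is restricted.
The question arises in solvable lattice models and in the theory of canonical
bases, and we begin with what is known on each side.

\subsection{Paths and vertex models}

The 1-point functions of a vertex model are sums over paths on the half-line,
and these paths realize $B(\La)$. For $\slh{n}$ they can be replaced by tuples
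of extended Young diagrams \cite{JMMO}. Foda, Misra and Okado \cite{FMO}
determined all Demazure crystals of $\slh2$ in this language: one bounds the
widths of two of the diagrams. From this they evaluated the characters. Their
proof uses the fact that the Weyl group is a union of two chains in the Bruhat
order. They left open the case of general $w$ for $n>2$, and the other affine
types.

Path descriptions were later found in many types, but for special $w$, mainly
translations and sequences interpolating between them \cite{KMOU,FSS}. See
\cite{Han} for recent results of this kind.

\subsection{Keys}

Each $b\in B(\La)$ has a `key', the smallest $w$ such that $b\in B_w(\La)$. In
Littelmann's model \cite{Li} the key is part of the definition of a path, and
in Nakashima's polyhedral model \cite{Na} the coordinates are chosen according
to $w$. The difficulty is to find the key in a standard parametrization that
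does not involve $w$.

For $\slh{n}$ at level 1 the key is computed by the iterative `roof' algorithm
\cite{KLMW,AKT}. The closest earlier result at higher level is due to Jacon and
Lecouvey \cite{JL}, who reduce to level 1 recursively by applying combinatorial
$R$-matrices. In finite type $A$ there is a direct answer: Demazure crystals are
unions of faces of Gelfand--Tsetlin or string polytopes \cite{KST,Fu}. These
faces are governed by the antidiagonal conditions and Demazure products of
Knutson and Miller \cite{KM}, which are the model for both of our criteria.

\subsection{Lusztig data}

In every affine type the crystal $B(\infty)$ is parametrized by Lusztig data,
that is, by a nonnegative integer for each positive real root together with a
tuple of partitions \cite{BN,BKT,TW,MT2}. In finite type, Naito and Sagaki
\cite{NS1} described $B_w(\La)$ by the vanishing of Lusztig data along a reduced
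word adapted to $w$. We know of no affine counterpart. There one must find the
role of the partitions. It turns out that they act as a translation, much as
they do for level zero modules \cite{BN,NS2}.

\subsection{Main results}

For $\slh{n}$, we regard each row of a tuple $\Y$ of diagrams as a point of
$\Z^2$. We show that $\Y\in B_w(\La)$ if and only if, in each quadrant, the
longest increasing chain of rows is bounded by the rank function of $w$
(Theorem \ref{thA}). The chain lengths give a closed formula for the key
(Theorem \ref{thkey}), and can be read directly from the path
(Corollary \ref{corpath}). For $n=2$ this is the characterization in \cite{FMO}.

We then remove the restriction on the type. For every affine algebra and every
$w$, membership in the Demazure crystal depends only on which real Lusztig
coordinates vanish and on the numbers of parts of the partitions. Theorem
\ref{thB} gives the exact condition. From it we obtain expressions for the
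characters (Theorems \ref{thferm} and \ref{thbos}).

\subsection{Outline of paper}

Section 1 sets up extended Young diagrams and chains. Section 2 treats the
Demazure crystals of $\slh{n}$, and section 3 those of an arbitrary affine
algebra. Characters are evaluated in section 4. In section 5 we say what
remains open.

\section{Paths and extended Young diagrams}

\subsection{Preliminaries}

In sections 1 and 2 the algebra is $\slh{n}$, $n\ge2$, and congruences are
modulo $n$. We fix
\[
\La=\La_{\gamma_1}+\cdots+\La_{\gamma_k},\qquad
0\le\gamma_1\le\cdots\le\gamma_k<n,\quad k\ge1 .
\]
The Weyl group $W$ consists of the bijections $w$ of $\Z$ with
$w(a+n)=w(a)+n$ and $\sum_{a=1}^n(w(a)-a)=0$. The reflection $r_i$ exchanges
$d$ and $d+1$ for all $d\equiv i$. We write $l(w)$ for the length and $\preceq$
for the Bruhat order.

\begin{definition}[rank function $N_w$]
\[
N_w(x,y)=\sharp\{a\le x\mid w(a)>y\}\qquad(x,y\in\Z).
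\]
\end{definition}
We have $N_w(x,y)=\max(x-y,0)$ when $|x-y|$ is large. Moreover $v\preceq w$ if
and only if $N_v\le N_w$ everywhere (Theorem 8.3.7 in \cite{BB}).

Suppose $r_iw\succ w$, that is, $w^{-1}(i)<w^{-1}(i+1)$. Then
$N_{r_iw}(x,y)=N_w(x,y)$ for $y\not\equiv i$. For $d\equiv i$, the set
$w(\Z_{\le x})$ contains $d$ whenever it contains $d+1$, and therefore
\begin{align}
N_w(x,d)&=\max\bigl(N_w(x,d-1)-1,\;N_w(x,d+1)\bigr),\label{wmax}\\
N_{r_iw}(x,d)&=\min\bigl(N_w(x,d-1),\;N_w(x,d+1)+1\bigr).\label{wmin}
\end{align}

\subsection{Extended Young diagrams}

An extended Young diagram of charge $\gamma$ is a weakly increasing sequence of
integers $Y=(y_\ell)_{\ell\ge0}$ that is eventually equal to $\gamma$. It has
one row at each height $a\le\gamma$. This row has
$\sharp\{\ell\mid y_\ell<a\}$ nodes, colored $a,a+1,\dots$ from the left. The
length of the top row is the width $|Y|$.

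We record a row as the pair $(a,b)$, where $b-a$ is its length, and call $b$ its
`end'. Empty rows $(a,a)$ are included. The end is a strictly increasing
function of the height. The diagram has a concave corner on the diagonal $d$ if
$d$ is an end and $d+1$ is not. It has a convex corner there if $d+1$ is an end
and $d$ is not.

\subsection{The crystal $B(\La)$}

Let $\Y=(Y_1,\dots,Y_k)$, where $Y_j=(t_{j\ell})_{\ell\ge0}$ has charge
$\gamma_j$. We define $Y_j$ for all $j\in\Z$ by $t_{j+k,\ell}=t_{j\ell}+n$ and
$\gamma_{j+k}=\gamma_j+n$.

Fix $d\equiv i$. For $j\in\Z$ in increasing order, write 0 if $Y_j$ has a
concave corner on the diagonal $d$, and 1 if it has a convex one. This finite
word is the $i$-signature. It lists the $i$-corners of $Y_1,\dots,Y_k$ in the
order used in \cite{JMMO,FMO}. Delete adjacent pairs 01 repeatedly, and call the
surviving letters `relevant'. The operator $\et{i}$ removes the node at the last
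relevant 1, and $\ft{i}$ adds a node at the first relevant 0. The result is 0 if
there is no such letter.

By \cite{JMMO}, the tuples obtained from the empty tuple $\Phi$ by these
operators form the crystal $B(\La)$, and they satisfy the inclusion rule
\begin{equation}\label{incl}
t_{j\ell}\le t_{j+1,\ell}\qquad(j\in\Z,\ \ell\ge0).
\end{equation}
Thus the row at a given height becomes weakly shorter as $j$ increases. The
element $\Y$ is determined by its path $p=(p_\ell)_{\ell\ge0}$, where
$p_\ell=\sum_{j=1}^k\epsilon_{t_{j\ell}+\ell}$ and the $\epsilon_c$ are symbols
indexed by $c$ modulo $n$.

\subsection{Chains}

Let $\Y\in B(\La)$. For $a<b$, let $m(a,b)$ be the number of $j\in\Z$ such that
$Y_j$ has the row $(a,b)$.

\begin{definition}[set of rows $S(\Y)$]
\[
S(\Y)=\{(a,b)\mid a<b,\ m(a,b)>0\}\cup\{(a,a)\mid a\in\Z\}.
\]
\end{definition}
This set is stable under translation by $(n,n)$, and $b-a$ is bounded on it.

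\begin{definition}[chain function $N_\Y$]
A chain is a sequence of points $(a_1,b_1),\dots,(a_h,b_h)$ of $S(\Y)$ that is
strictly increasing in both coordinates. We let $N_\Y(x,y)$ be the largest size
of a chain in the quadrant $a\le x$, $b>y$.
\end{definition}

We first express $\et{i}$ through the numbers $m(a,b)$. In substance this is the
passage from diagrams to multisegments in \cite{AJL}.

\begin{lemma}\label{word}
Let $d\equiv i$. Write a letter 0 for each nonempty row with end $d$, and a
letter 1 for each nonempty row with end $d+1$. Order the letters by increasing
height, with the 1's first at equal heights:
\[
\omega=\cdots0^{m(d-2,d)}\,1^{m(d-1,d+1)}\,0^{m(d-1,d)}\,1^{m(d,d+1)} .
\]
Then $\et{i}\Y=0$ if and only if $\omega$ has no relevant 1. Otherwise $\et{i}$
changes one row $(a,d+1)$ into $(a,d)$, together with its translates, where $a$
is the height of the last relevant 1 of $\omega$.
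\end{lemma}

\Proof
Let $h_j\le d$ be the largest height at which the row of $Y_j$ has end at most
$d$. By (\ref{incl}), $h_j$ is weakly increasing in $j$. A row of $Y_j$ with end
$d$ has height $h_j$, and one with end $d+1$ has height $h_j+1$.

Fix $h<d$ and consider the interval of those $j$ with $h_j=h$. By (\ref{incl}),
the diagrams with the row $(h,d)$ form an initial segment of it, and those with
the row $(h+1,d+1)$ form a final segment. If these segments share $e$ elements,
the interval contributes $0^{m(h,d)-e}1^{m(h+1,d+1)-e}$ to the signature. The
diagrams with $h_j=d$ contribute only 0's. So the signature is obtained from
$\omega$ by deleting adjacent pairs 01 and appending 0's. Neither operation
affects the relevant 1's.
\qed

The next two observations are all that we need about chains.

\begin{proposition}\label{inv}
If $\Y'=\et{i}\Y\ne0$, then $N_{\Y'}(x,y)=N_\Y(x,y)$ for all $x$ and all
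$y\not\equiv i$.
\end{proposition}

\Proof
The sets $S(\Y)$ and $S(\Y')$ differ only at ends $d,d+1$ with $d\equiv i$. The
condition $b>y$ allows both of these ends or neither. A chain has at most two
points with ends in $\{d,d+1\}$. It suffices to replace them by a chain of the
same size in the other set, with ends in $\{d,d+1\}$ and within the same
interval of heights. The replacements for different $d$ are then independent.

A single point can be replaced, since $\et{i}$ does not change the height of a
row. Consider two points $(a,d)$, $(a',d+1)$ with $a<a'$. If $a'=d+1$, use
$(d,d)$, $(d+1,d+1)$. Otherwise the points give a 0 followed later by a 1 in the
word of Lemma \ref{word}. So this word has an adjacent pair 01 with heights in
$[a,a']$, and the two heights of such a pair are distinct.

The last relevant 1 of $\omega$ is not immediately preceded by a 0, and it is
not immediately followed by a 1. Changing it to 0 gives the word of $\Y'$, up to
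a final 0. Hence the two words have the same adjacent pairs 01, and the pair
found above is the required replacement, in either direction.
\qed

\begin{proposition}\label{bounds}
For all $x$ and $d$,
\begin{equation}\label{Ymin}
N_\Y(x,d)\le\min\bigl(N_\Y(x,d-1),\;N_\Y(x,d+1)+1\bigr).
\end{equation}
If $\et{i}\Y=0$ and $d\equiv i$, then also
\begin{equation}\label{Ymax}
N_\Y(x,d)\le\max\bigl(N_\Y(x,d-1)-1,\;N_\Y(x,d+1)\bigr).
\end{equation}
\end{proposition}

\Proof
The first inequality holds because a chain has at most one point with a given
end. For the second, suppose $N_\Y(x,d)>N_\Y(x,d+1)$. A longest chain for
$(x,d)$ then begins with a point $(a,d+1)$. There is a point $(a',d)\in S(\Y)$
with $a'<a$. Indeed, if $a=d+1$ we take $(d,d)$. If $a\le d$, the corresponding
1 in $\omega$ is not relevant, so a 0 precedes it. Putting $(a',d)$ at the start
of the chain gives $N_\Y(x,d-1)\ge N_\Y(x,d)+1$.
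\qed

\section{Crystals of Demazure modules: $\slh{n}$}

\subsection{Demazure crystals}

The facts in this subsection hold for any affine algebra. The Demazure module
$E_w(\La)$ is generated, over the Borel subalgebra, by a vector of weight $w\La$
in the irreducible module of highest weight $\La$. Kashiwara \cite{K} showed
that it has a crystal $B_w(\La)\subset B(\La)$, and that every element of
$B(\La)$ lies in some $B_w(\La)$.

Let $r_i\circ w$ be the longer of $w$ and $r_iw$, and define $w\circ r_i$
similarly. Let $\et{i}^{\max}b$ be the top of the $i$-string through $b$. Then
$B_1(\La)$ consists of the highest weight element, and the recursion in \cite{K}
can be written as
\begin{equation}\label{rec}
b\in B_{r_i\circ w}(\La)\iff\et{i}^{\max}b\in B_w(\La).
\end{equation}

\subsection{Realization of $B_w(\La)$}

\begin{theorem}\label{thA}
For $\Y\in B(\La)$ and $w\in W$, the following are equivalent.
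\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(i)] $\Y\in B_w(\La)$.
\item[(ii)] $N_\Y(x,y)\le N_w(x,y)$ for all $x,y\in\Z$.
\item[(iii)] $N_\Y(\gamma_j,y)\le N_w(\gamma_j,y)$ for $1\le j\le k$ and all
$y\in\Z$.
\end{itemize}
\end{theorem}

\Proof
Let $x$ range over any fixed set containing $\gamma_1,\dots,\gamma_k$. We prove
by induction on $l(w)$ that (i) is equivalent to $N_\Y\le N_w$ on this range.

We have $N_\Phi=N_1$. If $Y_j$ is not empty, its top row gives
$N_\Y(\gamma_j,\gamma_j)\ge1$, while $N_1(\gamma_j,\gamma_j)=0$. This settles
the case $w=1$.

Assume the claim for $w$, let $r_iw\succ w$, and put $\Y'=\et{i}^{\max}\Y$. By
(\ref{wmin}) and (\ref{Ymin}), the inequality $N_\Y\le N_{r_iw}$ holds for all
$y$ if and only if it holds for all $y\not\equiv i$. For these $y$ we have
$N_{r_iw}=N_w$, and $N_\Y=N_{\Y'}$ by Proposition \ref{inv}. By (\ref{wmax}) and
(\ref{Ymax}), the inequality $N_{\Y'}\le N_w$ holds for all $y\not\equiv i$ if
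and only if it holds for all $y$. By induction this means $\Y'\in B_w(\La)$, and
by (\ref{rec}) it means $\Y\in B_{r_iw}(\La)$.
\qed

The chain function is itself a rank function, and this identifies the key.

\begin{theorem}\label{thkey}
For $\Y\in B(\La)$ define
\[
\kappa(x)=\min\{y\mid N_\Y(x,y)=N_\Y(x-1,y)\}.
\]
Then $\kappa\in W$ and $N_\Y=N_\kappa$. Moreover $\Y\in B_w(\La)$ if and only if
$\kappa\preceq w$.
\end{theorem}

\Proof
Write $N=N_\Y$. Since $\Y$ lies in some $B_w(\La)$, Theorem \ref{thA} gives
$N_1\le N\le N_w$. Hence
\begin{equation}\label{far}
N(x,y)=\max(x-y,0)\qquad\mbox{for large }|x-y| .
\end{equation}
Consider lattice paths with steps $(1,0)$ and $(0,1)$, and with diagonal steps
$(a-1,b-1)\to(a,b)$ allowed for $(a,b)\in S(\Y)$. For large $R$, $N(x,y)$ is the
largest number of diagonal steps in a path from $(-R,y)$ to $(x,R)$. The graph
is planar, so a path from $(-R,y)$ to $(x-1,R)$ and a path from $(-R,y+1)$ to
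$(x,R)$ share a vertex. Exchanging their tails gives
\[
N(x-1,y)+N(x,y+1)\le N(x,y)+N(x-1,y+1).
\]
Thus $N(x,y)-N(x-1,y)\in\{0,1\}$ is weakly decreasing in $y$. By (\ref{far}) it
takes both values. So it equals 1 exactly when $\kappa(x)>y$, and summing over
$x$ gives $N(x,y)=\sharp\{a\le x\mid\kappa(a)>y\}$.

Clearly $\kappa(x+n)=\kappa(x)+n$. Taking $x\gg y$ in (\ref{far}), we see that
$\kappa$ takes each value exactly once and that $\sum_{a=1}^n(\kappa(a)-a)=0$.
Hence $\kappa\in W$. The last assertion follows from Theorem \ref{thA} and the
criterion for the Bruhat order in subsection 1.1.
\qed

So the key depends only on which pairs (residue, length) occur among the rows.
It depends neither on their multiplicities nor on $\La$. These pairs can be read
from neighbouring sites of the path.

\begin{corollary}\label{corpath}
Let $p$ be the path of $\Y$, and let $p_\ell(c)$ be the coefficient of
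$\epsilon_c$ in $p_\ell$. For $\ell\ge1$ choose $g_\ell:\Z\to\Z$ with
\[
g_\ell(a+1)-g_\ell(a)=p_{\ell-1}(a+\ell-1)-p_\ell(a+\ell).
\]
Then $(a,a+\ell)\in S(\Y)$ if and only if $g_\ell(a)>\min g_\ell$. With this
description of $S(\Y)$, Theorem \ref{thA} characterizes the paths in $B_w(\La)$.
\end{corollary}

\Proof
We have $m(a,a+\ell)=\sharp\{j\in\Z\mid t_{j,\ell-1}<a\le t_{j\ell}\}$ and
$\sharp\{j\in\Z\mid t_{j\ell}=a\}=p_\ell(a+\ell)$. It follows that
$m(a,a+\ell)-g_\ell(a)$ does not depend on $a$. If $m(a,a+\ell)$ were positive
for all $a$, we would have $N_\Y(x,y)\ge x-y+\ell$ for $x\ge y$, contrary to
(\ref{far}). Hence $m(a,a+\ell)=g_\ell(a)-\min g_\ell$.
\qed

\subsection{Examples}

Let $n=2$ and $\La=s\La_0+t\La_1$ with $s,t>0$. The sets $w(\Z_{\le x})$ are the
sets of ends of the staircase diagrams of charge $x$. So the inequality
$N_\kappa(x,\cdot)\le N_w(x,\cdot)$ only compares the largest elements of two
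such sets. For $w=\cdots r_1r_0$ of length $L\ge1$, the largest element of
$w(\Z_{\le x})$ is $L$ for both $x=0$ and $x=1$. Condition (iii) becomes
$|Y_1|\le L$ and $|Y_{s+1}|\le L-1$, which is Theorem 2 of \cite{FMO}.

For $n>2$, even containment in the diagram of weight $w\La$ is not sufficient.
Let $n=3$, $\La=\La_0$ and $w=r_2r_1r_0$. The diagram of weight $w\La$ has row
lengths $3,1$. It contains $\Y=\ft1\ft2\ft0\Phi$, which has row lengths $2,1$.
But the chain $(-3,-1),(-1,0),(0,2)$ gives $N_\Y(0,-2)\ge3$, whereas
$N_w(0,-2)=2$. So $\Y\notin B_w(\La)$. Theorem \ref{thkey} gives
$\kappa=r_1r_2r_0$.

\section{Crystals of Demazure modules: arbitrary type}

From now on the algebra is any affine Lie algebra with $n$ simple roots
$\alpha_i$, coroots $h_i$ and null root $\delta$ \cite{Kac}. By a root we mean a
real root, and $r_\beta$ is the reflection in the root $\beta$.

\subsection{The crystal $B(\infty)$}

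We use the following results of \cite{K}. There are subsets
$B_w=B_w(\infty)$ of $B(\infty)$ such that $B_1$ consists of the highest weight
element and (\ref{rec}) holds. The crystal $B(\La)$ is identified with
$\{b\in B(\infty)\mid\vep_i^*(b)\le\La(h_i)\mbox{ for all }i\}$, and then
$B_w(\La)=B(\La)\cap B_w$. So it is enough to describe $B_w$. Kashiwara's
involution satisfies $B_w^*=B_{w^{-1}}$, so (\ref{rec}) has a mirror image for
$\et{i}^*$ and $w\circ r_i$. Finally we have the string property: if
$\ft{i}^mb\in B_w$ for one $m\ge1$, then this holds for all $m\ge0$. The same is
true for $\ft{i}^*$.

Saito's reflection \cite{Sa} is the bijection
$\sigma_ib=\ft{i}^{\varphi_i^*(b)}(\et{i}^*)^{\max}b$ from $\{\vep_i=0\}$ to
$\{\vep_i^*=0\}$.

\begin{lemma}\label{rot}
Let $\vep_i(b)=0$ and $m,m'\ge1$. Then
\[
\ft{i}^mb\in B_w\iff(\ft{i}^*)^{m'}\sigma_ib\in B_w .
\]
\end{lemma}

\Proof
Put $y=\vep_i^*(b)$ and $b_0=(\et{i}^*)^yb$. Kashiwara's embedding
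$B(\infty)\to B(\infty)\otimes B_i$ \cite{K} sends $b$ to $b_0\otimes b_i(-y)$.
Since $\vep_i(b)=0$, we have $\vep_i(b_0)=0$ and $z=\varphi_i(b_0)-y\ge0$. A
comparison of weights gives $z=\varphi_i^*(b)$. By the tensor product rule, the
first $z$ applications of $\ft{i}$ act on the left factor and the next acts on
the right factor. Hence
\[
\ft{i}^{z+1}b=(\ft{i}^*)^{y+1}\sigma_ib
\]
(compare subsection 2.2 of \cite{MT1}). Now apply the string property to both
sides.
\qed

\subsection{Frames}

Let $V$ be the real span of the roots modulo $\delta$, with its Euclidean form,
and write $\bar\beta\in V$ for the image of $\beta$. The $\bar\beta$ form a
finite root system, possibly nonreduced. The elements of $W$ that act trivially
on $V$ are the translations
\[
t_\eta\beta=\beta-(\eta|\bar\beta)\delta,
\]
where $\eta$ runs over a lattice $M\subset V$.

Let $C$ be a Weyl chamber in $V$. We write $\bar\beta>_C0$ if $\bar\beta$ is
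positive on $C$. A positive root $\beta$ is a `front' root for $C$ if
$\bar\beta>_C0$, and a `back' root otherwise. Number the walls of all chambers
by $j=1,\dots,n-1$, compatibly with the action of $W$. The roots perpendicular
to the $j$-th wall of $C$ form an affine system of rank 2. Its simple roots are
a front root $\theta_j$ and a back root $\theta'_j$, and
\[
r_{\theta'_j}r_{\theta_j}=t_{\mu_j},
\]
where $\mu_j$ is a positive multiple of $\bar\theta_j$. The $\mu_j$ are a basis
of $M$. They are the simple roots, relative to $C$, of a reduced root system
with the same chambers. Let $d_j\delta$ be the smallest positive multiple of
$\delta$ in $\Z\theta_j+\Z\theta'_j$.

For a sequence of indices $\bi=(i_p)_{p\in\Z}$ and $K,L\ge0$, put
\[
u_K=r_{i_K}\cdots r_{i_1},\qquad v_L=r_{i_0}r_{i_{-1}}\cdots r_{i_{1-L}},\qquad
\beta_{K+1}=u_K^{-1}\alpha_{i_{K+1}},\qquad\beta_{-L}=v_L\alpha_{i_{-L}} .
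\]

\begin{definition}[frame]
The sequence $\bi$ is a frame for $C$ if $\beta_1,\beta_2,\dots$ lists the front
roots and $\beta_0,\beta_{-1},\dots$ lists the back roots, each exactly once.
\end{definition}
Then $\beta_1,\dots,\beta_K$ are the positive roots made negative by $u_K$, and
$\beta_0,\dots,\beta_{1-L}$ are those made negative by $v_L^{-1}$. The front half
$(i_1,i_2,\dots)$ and the back half $(i_0,i_{-1},\dots)$ can be chosen
independently. The shifted sequence $\bi[1]=(i_{p+1})_p$ is a frame for
$r_{i_1}C$, and $\bi[p]$ is defined by iteration for all $p\in\Z$.

Frames exist: take $\nu\in M$ in the interior of $C$, and repeat a reduced word
of $t_{-\nu}$ for the front half and one of $t_\nu$ for the back half. We also
use the following immediate consequence of the definition.
\begin{itemize}
\item[(E)] Suppose all $\beta>0$ with $v^{-1}\beta<0$ are front (resp.\ back)
roots for $C$. Then a reduced word of $v$, followed by a front (resp.\ back) half
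for $v^{-1}C$, is a front (resp.\ back) half for $C$.
\end{itemize}
The front version applies to $v=t_{-\nu}$ for any $\nu\in M$ in the closure of
$C$.

\subsection{Lusztig data}

A Lusztig datum is a pair $(\bc,\la)$, where $\bc=(c_p)_{p\in\Z}$ is a finitely
supported sequence of nonnegative integers and $\la=(\la^{(1)},\dots,\la^{(n-1)})$
is a tuple of partitions. For each frame $\bi$ there is a bijection
$(\bc,\la)\mapsto b^\bi(\bc,\la)$ onto $B(\infty)$ with the following properties.
\begin{itemize}
\item[L1] The weight of $b^\bi(\bc,\la)$ is
$-\sum_pc_p\beta_p-\sum_jd_j|\la^{(j)}|\delta$.
\item[L2] We have $\vep_{i_1}=c_1$ and $\vep^*_{i_0}=c_0$. The operator
$\ft{i_1}$ adds 1 to $c_1$, the operator $\ft{i_0}^*$ adds 1 to $c_0$, and they
change nothing else.
\item[L3] If $c_1=0$, then
$\sigma_{i_1}b^\bi(\bc,\la)=b^{\bi[1]}(\bc[1],\la)$, where $\bc[1]=(c_{p+1})_p$.
\item[L4] The element $b^C(\la)=b^\bi(0,\la)$ depends only on the chamber $C$ of
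$\bi$. Let $\bi'$ be a frame for the chamber across the $j$-th wall of $C$. Then
$b^C(\la)=b^{\bi'}(\bc',\la')$, where $\bc'$ vanishes except possibly at the
roots $\theta_j,\theta_j'$. Here $\la'$ is obtained from $\la$ by deleting the
largest part of $\la^{(j)}$, and $\la'=\la$ if $\la^{(j)}$ is empty.
\end{itemize}
The construction goes back to \cite{BN}. These properties are established in
\cite{TW,MT2} for all affine types, in the language of affine MV polytopes and
of $B(-\infty)$. In particular, L4 is the rank 2 rule (\cite{BDKT}, and
condition (I) of Theorem 3.11 in \cite{MT1}) applied to a 2-face by Theorem B of
\cite{TW}. Our partitions are those of \cite{TW}, which are the transposes of
those in \cite{BKT}.

\subsection{Realization of $B_w$}

Fix a frame $\bi$ for $C$.

\begin{definition}[translation $\eta(w,\bc)$]\label{defeta}
Start with $x=w$ and perform two steps.
\begin{itemize}
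\setlength{\itemsep}{0pt}
\item[1.] For $p=1,2,\dots$ in turn, replace $x$ by $r_{\beta_p}x$ if $c_p>0$ or
$x^{-1}\beta_p<0$.
\item[2.] For $p=0,-1,\dots$ in turn, replace $x$ by $xr_{\beta_p}$ if $c_p>0$ or
$\overline{x\beta_p}>_C0$.
\end{itemize}
The final value of $x$ is a translation $t_\eta$. We write
$\eta=\eta(w,\bc)=\sum_j\eta_j(w,\bc)\mu_j$.
\end{definition}
This is well defined. Beyond the support of $\bc$, a replacement in step 1
shortens $x$. A replacement in step 2 shortens the image of $x$ in the finite
Weyl group, with lengths taken relative to $C$. So there are finitely many
replacements. Every finite root that is negative on $C$ is the image of
infinitely many back roots, so the final $x$ acts trivially on $V$.

Note that $\eta(w,\bc)$ depends on $\bc$ only through its support. Let
$\ell(\la^{(j)})$ be the number of parts of $\la^{(j)}$.

\begin{theorem}\label{thB}
For every affine Lie algebra, every frame $\bi$ and every $w\in W$,
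\[
b^\bi(\bc,\la)\in B_w\iff
\ell(\la^{(j)})\le\eta_j(w,\bc)\quad\mbox{for }j=1,\dots,n-1 .
\]
The same condition characterizes $B_w(\La)$ in $B(\La)$, for every dominant $\La$.
\end{theorem}

The proof rests on two propositions. Let ${\bf 1}_{L,K}$ be the sequence equal to
1 for $-L<p\le K$ and 0 elsewhere. Replacements at all of $p=1,\dots,K$ multiply
$x$ on the left by $u_K^{-1}$. Replacements at all of $p=0,\dots,1-L$ multiply it
on the right by $v_L^{-1}$.

\begin{proposition}\label{propH}
There are subsets $H(C,\la)\subset M$ such that, for every frame $\bi$ for $C$
and all $w$ and $\bc$,
\[
b^\bi(\bc,\la)\in B_w\iff\eta(w,\bc)\in H(C,\la).
\]
\end{proposition}

\Proof
Fix $\bi$ and $\la$, and put $b_p(\bc)=b^{\bi[p]}(\bc[p],\la)$. Let $\bc^p$ be
$\bc$ with $c_p$ replaced by 1. If $c_p>0$, then L2, L3 and Lemma \ref{rot} give
\begin{equation}\label{pos}
b_{p-1}(\bc)\in B_w\iff b_{p-1}(\bc^p)\in B_w\iff b_p(\bc^p)\in B_w
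\iff b_p(\bc)\in B_w .
\end{equation}
If $c_p=0$, then L2, (\ref{rec}) and its mirror image give
\begin{align*}
b_{p-1}(\bc)\in B_w&\iff b_{p-1}(\bc^p)\in B_{r_{i_p}\circ w},\\
b_p(\bc)\in B_w&\iff b_p(\bc^p)\in B_{w\circ r_{i_p}} .
\end{align*}
Suppose the support of $\bc$ lies in $(-L,K]$. Use these equivalences to move the
subscript of $b$ from 0 up to $K$, then down to $-L$, and back to 0, replacing
each entry by 1 as it is passed. We obtain
\begin{equation}\label{reduce}
b^\bi(\bc,\la)\in B_w\iff b^\bi({\bf 1}_{L,K},\la)\in B_{w'} .
\end{equation}
Here $w'$ is obtained from $w$ by applying $r_{i_p}\circ{}$ for $p=1,\dots,K$, and
then ${}\circ r_{i_p}$ for $p=0,\dots,1-L$, skipping every $p$ with $c_p>0$.

We claim that $w'=u_Kt_\eta v_L$ with $\eta=\eta(w,\bc)$, if $L$ is large and $K$
is large depending on $L$. Before the turn of $p\ge1$, write the current element
as $u_{p-1}x$. It becomes $u_px$ if $c_p=0$ and
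$(u_{p-1}x)^{-1}\alpha_{i_p}=x^{-1}\beta_p>0$. Otherwise it stays equal to
$u_{p-1}x=u_pr_{\beta_p}x$. This is step 1.

Before the turn of $p\le0$, write the current element as $u_Kxv_{-p}$. It becomes
$u_Kxv_{1-p}$ if $c_p=0$ and $u_Kx\beta_p>0$. Otherwise it stays equal to
$u_Kxr_{\beta_p}v_{1-p}$. For a fixed root $\beta$ and large $K$, we have
$u_K\beta<0$ exactly when $\bar\beta>_C0$. So this is step 2, and the claim follows.

Two pairs $(w,\bc)$ with the same $\eta$ can be given the same $L$ and $K$. By
(\ref{reduce}), membership therefore depends only on $\bi$, $\la$ and $\eta$.

It remains to compare different frames. For any $\eta\in M$ and large $K$ and $L$,
\begin{equation}\label{test}
\eta(u_Kt_\eta,{\bf 1}_{0,K})=\eta,\qquad\eta(t_\eta v_L,{\bf 1}_{L,0})=\eta .
\end{equation}
In the first case we have $x=t_\eta$ after $K$ turns, and no later front root is
made negative by $x^{-1}$. In the second case let $\beta$ be a front root. Then
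$t_{-\eta}\beta$ is either a front root or one of finitely many negatives of back
roots. So $v_L^{-1}t_{-\eta}\beta>0$ for large $L$, and step 1 does nothing. Step
2 then reaches $t_\eta$ after $L$ turns. In both cases step 2 does nothing to a
translation outside the support, which proves (\ref{test}).

By L2--L4, the element $b^\bi({\bf 1}_{0,K},\la)$ depends only on $C$, $\la$ and
the front half of $\bi$. Likewise $b^\bi({\bf 1}_{L,0},\la)$ depends only on $C$,
$\la$ and the back half. By (\ref{test}), the set of admissible $\eta$ is
unchanged when we change either half of the frame. So it depends only on $C$ and
$\la$.
\qed

\begin{proposition}\label{wall}
Let $C'$ be the chamber across the $j$-th wall of $C$, let $r$ be the reflection
of $V$ in this wall, and let $\la'$ be as in L4. If $\eta\in M$ and
$(\eta|\mu_j)>0$, then
\[
\eta\in H(C,\la)\iff r(\eta-\mu_j)\in H(C',\la').
\]
\end{proposition}

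\Proof
Write $\theta=\theta_j$ and $\theta'=\theta'_j$. Call a root `inner' if its image
is proportional to $\mu_j$, and `outer' otherwise. An outer root has the same
sign on $C$ and on $C'$.

Choose $\nu\in M$ with $(\nu|\mu_j)=0$ and with $(\nu|\mu_l)$ large for $l\ne j$.
By (E) there are frames $\bi$ for $C$ and $\bi'$ for $C'$ whose front halves begin
with the same reduced word $i_1,\dots,i_K$ of $t_{-\nu}$. Thus $u_K=t_\nu$ and the
roots $\beta_1,\dots,\beta_K$ are outer. Since $\nu$ is large, we may assume that
they include every outer front root made negative by $t_\eta^{-1}$ or by
$(r_{\theta'}t_\eta)^{-1}$. Put $w=t_{\nu+\eta}$ and
\[
b=b^\bi({\bf 1}_{0,K},\la)
=\ft{i_1}\sigma_{i_1}^{-1}\cdots\ft{i_K}\sigma_{i_K}^{-1}\,b^C(\la).
\]
Apply L4 to $b^C(\la)$ and the frame $\bi'[K]$ for $C'$. The roots of this frame in
positions $0,\dots,1-K$ are outer, and $t_\nu$ fixes the inner roots. So L2 and L3
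give $b=b^{\bi'}(\bc',\la')$, where $c'_p=1$ for $1\le p\le K$, and any other
nonzero entries are at the roots $\theta,\theta'$.

We run Definition \ref{defeta} for $w$ in both frames. After $K$ turns we have
$x=t_\eta$ in each of them.

In the frame $\bi$, the remaining outer front roots cause no replacement, by the
choice of $\nu$. Nor do the inner ones, because $(\eta|\mu_j)>0$. The result is
$\eta$.

In the frame $\bi'$, the root $\theta'$ is a front root and $\theta$ is a back
root. Every positive inner root is a nonnegative combination of the two. If $u_p$
makes a positive inner root negative, it must therefore make $\theta'$ negative.
So $\theta'$ is the first inner front root, and in the same way $\theta$ is the
first inner back root. The root
$t_\eta^{-1}\theta'=\theta'+(\eta|\bar\theta')\delta$ is negative, since its
coefficient of $\theta$ is negative. So $x$ is replaced by $r_{\theta'}t_\eta$ at
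$\theta'$, whatever the entry of $\bc'$ there. For a later inner front root
$\beta$, the root $r_{\theta'}\beta$ is positive and its image is a positive
multiple of $\mu_j$. Hence $x^{-1}\beta>0$. The outer roots again cause no
replacement, so step 1 ends with $x=r_{\theta'}t_\eta$.

This $x$ acts on $V$ as $r$, which preserves the signs of outer roots. So the
first replacement in step 2 can only be at $\theta$. It does take place there,
since $\overline{x\theta}=-\bar\theta>_{C'}0$. We get
\[
x=r_{\theta'}t_\eta r_\theta=t_{\mu_j}t_{r\eta}=t_{r(\eta-\mu_j)},
\]
and nothing further happens. By Proposition \ref{propH}, each side of the asserted
equivalence is equivalent to $b\in B_w$.
\qed

\noindent{\sl Proof of Theorem \ref{thB}.}\quad
Write $\eta=\sum_l\eta_l\mu_l$. By Proposition \ref{propH} we must show that
\begin{equation}\label{goal}
\eta\in H(C,\la)\iff\eta_l\ge\ell(\la^{(l)})\quad\mbox{for all }l .
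\end{equation}

Suppose first that $(\eta|\mu_j)>0$ for some $j$. Pass to $C'$, $\la'$ and
$\eta'=r(\eta-\mu_j)$. By Proposition \ref{wall}, the left side of (\ref{goal})
keeps its truth value. The basis attached to $C'$ is $(r\mu_l)_l$, so the
coordinates of $\eta'$ are $\eta_l-\delta_{jl}$. If $\la^{(j)}$ is not empty, the
right side clearly keeps its truth value. It does so also if $\la^{(j)}$ is empty.
Indeed, if all $\eta_l\ge0$, then $(\eta|\mu_j)>0$ forces $\eta_j\ge1$, because
$(\mu_l|\mu_j)\le0$ for $l\ne j$.

This passage lowers the sum of the coordinates by 1. It does not increase the
norm, since $2(\eta|\mu_j)/(\mu_j|\mu_j)$ is a positive integer. So it can be
repeated only finitely often, and we may assume that $-\eta$ lies in the closure
of $C$.

In that case all $\eta_l\le0$. The right side of (\ref{goal}) then holds exactly
when $\eta=0$ and all the partitions are empty. By (E), choose a frame with
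$u_K=t_{-\eta}$. For $w=1$ and $\bc={\bf 1}_{0,K}$, we have $x=u_K^{-1}=t_\eta$
after $K$ turns, and there is no further replacement. So $\eta\in H(C,\la)$ if and
only if $b^\bi({\bf 1}_{0,K},\la)\in B_1$. This holds exactly when $K=0$ and all
the partitions are empty. This proves (\ref{goal}). The assertion about $B_w(\La)$
follows from $B_w(\La)=B(\La)\cap B_w$.
\qed

\section{Characters}

For $\slh{n}$, Theorem \ref{thA} and Corollary \ref{corpath} express
$\ch E_w(\La)$ as a restricted 1-dimensional configuration sum, for every $w$. In
this section we evaluate the characters in all types by means of Theorem \ref{thB}.

\subsection{Fermionic expression}

Put $q_j=e^{-d_j\delta}$ and $(q)_m=(1-q)\cdots(1-q^m)$, with $1/(q)_m=0$ for
$m<0$. Fix a frame. For a finite set $T\subset\Z$, let $\eta_j(w,T)$ be
$\eta_j(w,\bc)$ for any $\bc$ with support $T$.

\begin{definition}[series $G_L(w)$]
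\[
G_L(w)=\sum_T\ \prod_{p\in T}\frac{e^{-\beta_p}}{1-e^{-\beta_p}}\
\prod_{j=1}^{n-1}\frac1{(q_j)_{\eta_j(w,T)}},
\]
where $T$ runs over the finite subsets of $\Z$ that contain all $p$ with
$-L<p\le0$.
\end{definition}

\begin{theorem}\label{thferm}
The series $G_L(w)$ is the character of the set of $b^\bi(\bc,\la)\in B_w$ with
$c_p>0$ for $-L<p\le0$. In particular, as all $\La(h_i)$ tend to infinity,
\[
e^{-\La}\ch E_w(\La)\longrightarrow\ch B_w=G_0(w).
\]
\end{theorem}

\Proof
Group the Lusztig data by the support of $\bc$, and use L1 and Theorem \ref{thB}.
The partitions with at most $m$ parts have generating function $1/(q)_m$. The
limit follows from $B_w(\La)=B(\La)\cap B_w$.
\qed

For example, take $\slh2$, $i_p\equiv p\pmod2$ and $w=r_0r_1$. Then $\eta_1=1$ for
$T=\emptyset$. We have $\eta_1=0$ for $T=\{p\}$, and for $T=\{p,p+1\}$ with
$p\ne0$. In all other cases $\eta_1<0$. With $z_i=e^{-\alpha_i}$ and $q=z_0z_1$,
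the sum is
\[
G_0(w)=\frac1{1-q}\Bigl(1+\frac{z_0}{1-z_0}+\frac{z_1}{1-z_1}\Bigr)
=\frac1{(1-z_0)(1-z_1)} .
\]
This agrees with $B_w=\{\ft0^a\ft1^bu_\infty\mid a,b\ge0\}$, where $u_\infty$ is
the highest weight element.

\subsection{Bosonic expression}

Every $v\in W$ is equal to $v_L$ for some frame, with $L=l(v)$. To see this, let
$\rho(h_i)=1$ for all $i$, and choose $C$ whose closure contains the image of
$v\rho-\rho$. If $\beta>0$ and $v^{-1}\beta<0$, then $(v\rho-\rho|\beta)<0$. So
$\beta$ is a back root, and (E) applies. Choose such a frame for each $v$, and put
$G_{w,v}=G_L(w)$.

\begin{theorem}\label{thbos}
For every affine Lie algebra, every dominant $\La$ and every $w\in W$,
\[
\ch E_w(\La)=\sum_{v\preceq w}(-1)^{l(v)}e^{v\La}\,G_{w,v} .
\]
\end{theorem}

\Proof
Let $D_i=(1+r_i)(1-e^{-\alpha_i})^{-1}$ be the Demazure operator, and let $D_w$ be
the product of the $D_i$ along a reduced word of $w$. Then
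$\ch E_w(\La)=D_we^\La$ \cite{K} and $D_wD_i=D_{w\circ r_i}$. Write
$D_w=\sum_vF_{w,v}\,v$, where $F_{w,v}=0$ unless $v\preceq w$. We expand the
rational functions $F_{w,v}$ as series in the $e^{-\alpha_i}$.

Fix a frame. We show by induction on $L$ that $F_{w,v_L}=(-1)^LG_L(w)$ for all $w$.
As all $\La(h_i)\to\infty$, the terms of $e^{-\La}D_we^\La$ with $v\ne1$ tend to 0.
So $F_{w,1}=G_0(w)$ by Theorem \ref{thferm}.

Put $i=i_{-L}$ and $\beta=\beta_{-L}=v_L\alpha_i$. The coefficient of $v_L$ in
$D_wD_i=D_{w\circ r_i}$ gives
\[
F_{w,v_L}+F_{w,v_{L+1}}=(1-e^{-\beta})F_{w\circ r_i,v_L} .
\]
Now let $c_p>0$ for $-L<p\le0$. By (\ref{pos}), membership of $b_0(\bc)$ in a
Demazure crystal is equivalent to that of $b_{-L}(\bc)$. By L2 and the mirror image
of (\ref{rec}), the datum $(\bc,\la)$ therefore lies in $B_{w\circ r_i}$ if and only
if it lies in $B_w$ after $c_{-L}$ is set to 0. With Theorem \ref{thferm} this gives
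\[
G_L(w)-G_{L+1}(w)=(1-e^{-\beta})G_L(w\circ r_i).
\]
Comparing the two relations completes the induction.
\qed

The $F_{w,v}$ are the coefficients studied by Kostant and Kumar \cite{KK}. Theorem
\ref{thbos} identifies each of them, up to sign, as the generating function of an
explicit set of Lusztig data. As $w$ grows, the formula tends term by term to the
Weyl--Kac formula.

\section{Discussion}

We have characterized the Demazure crystals for all highest weights and all Weyl
group elements, by diagrams or paths for $\slh{n}$, and by Lusztig data for every
affine algebra. The results fall short of a full analogue of \cite{FMO} in two
respects.

First, outside $\slh{n}$ our criterion is in terms of Lusztig data and not of paths.
Corollary \ref{corpath} shows that for $\slh{n}$ the key depends only on where a
certain function of two neighbouring sites attains its minimum. One may ask for a
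similar statement for the perfect crystals of other types. We have not proved one.

Second, the positive expression in Theorem \ref{thferm} concerns the limit of large
$\La$, while for finite $\La$ Theorem \ref{thbos} has alternating signs. We do not
have a positive formula in $q$-multinomial coefficients that is valid for all $\La$
and $w$, as exists for $\slh2$.

\end{document}
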